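\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HQ}{\mathbf{H}{\mathbb Q}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ebar}{\overline{\Emb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tGr}{\widetilde{\Gr}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calY}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
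\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Normal bundles and the orthogonal tower]{Normal bundles and the splitting of the orthogonal tower of embedding spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $m$-manifold immersed in a Euclidean space $V$ of dimension $n\ge m+2$, and let $\Ebar(M,V)$ be the space of embeddings modulo immersions. Arone, Lambrechts and Voli\'c proved that the orthogonal tower of $\HQ\wedge\Ebar(M,V)_+$ splits when $M$ is embedded in a subspace of less than half the dimension of $V$. We show that it splits whenever one rational characteristic class of the normal bundle vanishes: the Euler class in even codimension, and the top Pontryagin class in odd codimension.

For closed oriented manifolds this condition is necessary for a splitting compatible with products. Under a condition on Betti numbers it is necessary for any splitting. We deduce the optimal range: the tower splits for all closed orientable $m$-dimensional submanifolds of $V$ if and only if $n-m$ is even or $2n\ge 3m+3$.
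\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Fix a smooth manifold $M$ of dimension $m\ge1$, the interior of a compact manifold with possibly empty boundary. Fix also an immersion $\alpha$ of $M$ in a Euclidean space $V$ of dimension $n$, with normal bundle $\nu$. We assume throughout that the codimension $q=n-m$ is at least $2$. We write $\Ebar(M,V)$ for the homotopy fiber over $\alpha$ of the map $\Emb(M,V)\to\Imm(M,V)$.

Weiss' orthogonal calculus \cite{WOrth} applies to the functor
$$V'\longmapsto \HQ\wedge\Ebar(M,V\oplus V')_+.$$
Evaluating its Taylor polynomials at $V'=0$, we obtain a tower of rational spectra
$$\cdots\longrightarrow P_j(M,V)\longrightarrow P_{j-1}(M,V)\longrightarrow\cdots\longrightarrow P_0(M,V)=\HQ,$$
with layers $D_j(M,V)$. We call it the \emph{orthogonal tower}. It \emph{splits} if there are equivalences $P_j\simeq\prod_{i\le j}D_i$ compatible with the projections, or equivalently if its spectral sequence collapses at $E^1$. The starting point of this paper is the following result.

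\begin{thm}[Arone--Lambrechts--Voli\'c, {\cite[Theorem 1.5]{ALV}}]\label{T:ALV}
If $\alpha$ is an embedding into a subspace $W\subset V$ with $\dim V\ge2\dim W+1$, then the orthogonal tower splits.
\end{thm}

The hypothesis comes from the formality of the map of little discs operads $E_W\to E_V$. Turchin and Willwacher \cite{TW} proved that this map is formal in codimension at least two and is not formal in codimension one; see \cite{FW} for rational coefficients. The argument of \cite{ALV} therefore works when $\dim V\ge\dim W+2$. As noted in \cite{TW}, this covers all $m$-manifolds once $n\ge2m+2$. Fresse, Turchin and Willwacher \cite{FTW2} went on to construct graph models of $\Ebar(M,V)$ for manifolds that embed or immerse in $\R^{n-2}$, and Abramyan \cite{Ab} treated parallelized manifolds.

It is natural to ask whether the tower splits for every embedding. We show that it does not, and that the splitting is governed by the class
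$$\kappa(\nu)=\begin{cases} e(\nu)\in H^q(M;\Q^\nu)&\text{if $q$ is even},\\ p_l(\nu)\in H^{4l}(M;\Q)&\text{if $q=2l+1$}.\end{cases}$$
Here $\Q^\nu$ is the orientation system of $\nu$. The cohomology of the tower carries a product, so we may also ask for a \emph{multiplicative} splitting (Definition~\ref{D:mult}).

\begin{thm}\label{T:splits}
If $\kappa(\nu)=0$, then the orthogonal tower splits. The splitting is multiplicative, and it is natural with respect to inclusions of open subsets of $M$.
\end{thm}

The class $\kappa(\nu)$ vanishes if $\nu$ has two independent sections, so this contains Theorem~\ref{T:ALV} and its extension to $\dim V\ge\dim W+2$. It also applies to manifolds whose normal bundle has no section at all.

To state the converse, call a closed, connected, oriented manifold with Betti numbers $b_i$ \emph{balanced} if
$$\sum_i b_{2i}\equiv2\pmod 4\quad(m\text{ even}),\qquad\qquad \sum_{0<i<m/2}(-1)^ib_i=0\quad(m\text{ odd}).$$

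\begin{thm}\label{T:converse}
Let $M$ be closed and oriented, and suppose that $\kappa(\nu)\ne0$.
\begin{enumerate}
\item The orthogonal tower has no multiplicative splitting.
\item If $q$ is even, or if $M$ is balanced, then the tower does not split.
\end{enumerate}
\end{thm}

Thus a closed oriented manifold has a multiplicatively split tower exactly when $\kappa(\nu)=0$. For an explicit case of (2), take the connected sum of four copies of $\C P^2$, embedded in $\R^7$. It is balanced and has $p_1(\nu)=-12$, so its tower does not split.

Together, the two theorems determine the range of dimensions in which splitting always holds. This is our main result.

\begin{thm}\label{T:range}
Let $n\ge m+2$. The orthogonal tower splits for every embedding of a closed orientable $m$-manifold in $\R^n$ if and only if
$$n-m\ \text{ is even}\qquad\text{or}\qquad 2n\ge3m+3.$$
For every other pair $(m,n)$ there is a connected counterexample.
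\end{thm}

The inequality is that of Haefliger's metastable range. We also obtain the optimal form of the hypothesis of Theorem~\ref{T:ALV} for closed orientable manifolds.

\begin{cor}\label{C:hyperplane}
For closed orientable $M$, the inequality in Theorem~\ref{T:ALV} can be replaced by $\dim V\ge\dim W+1$. It cannot be omitted.
\end{cor}

We now outline the proofs. As in \cite{ALV}, Theorem~\ref{T:splits} follows from the formality of a diagram of configuration spaces. This diagram is determined by the family of operad maps $E_{T_xM}\to E_V$, indexed by $x\in M$. By \cite{FTW1}, the space of maps from $E_m$ to the rationalization of $E_n$ has at most one nonzero homotopy group in degrees $\le m$. So there is a single obstruction to making the family trivial, and we show that it is a multiple of $\kappa(\nu)$. The same two characteristic classes govern the action of $SO(n)$ on $E_n$, by work of Khoroshkin and Willwacher \cite{KW}.

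For the converse, we assemble the cohomology of the stages of the tower into a ring $\calH$. It contains an element $s$ that is a zero divisor exactly when the tower fails to split. Linking numbers define elements of $\calH$. In odd codimension they satisfy the Arnold relation up to an error, which is $s^2$ times a class determined by $p_l(\nu)$. This equation is a version, over the whole tower, of the classical link between normal characteristic classes and cup products in the complement, due to Massey \cite{Ma1,Ma2} and used by Bo\'echat and Haefliger \cite{BH} for $4$-manifolds in $\R^7$. We find a solution with $s=0$ that cannot be deformed in the direction of $s$, and conclude that $s$ is a zero divisor.

\begin{rem}
All of our statements concern the tower. We make no claim that it converges to $\HQ\wedge\Ebar(M,V)_+$ when $n<2m+2$. We also do not decide whether it splits in codimension one, or when $\kappa(\nu)\neq0$ and $M$ is open or non-orientable.
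\end{rem}

The condition on Betti numbers can always be arranged by taking connected sums (Lemma~\ref{L:balance}). We have not been able to remove it, and we leave the following open, even for $\C P^2\subset\R^7$.

\begin{conj}
For every closed oriented $M$, the orthogonal tower splits only if $\kappa(\nu)=0$.
\end{conj}

\subsection{A section by section outline}
In Section~\ref{S:ring} we introduce the ring $\calH$ and describe the layers of the tower. Section~\ref{S:formality} contains the obstruction theory and the proof of Theorem~\ref{T:splits}. In Section~\ref{S:linking} we derive the equation for linking classes, which gives Theorem~\ref{T:converse} except in the balanced case. That case is treated in Section~\ref{S:nonsplit}. In Section~\ref{S:range} we construct examples and prove Theorem~\ref{T:range} and Corollary~\ref{C:hyperplane}.

\section{The orthogonal tower and its cohomology ring}\label{S:ring}

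Coefficients are rational unless we say otherwise. We identify rational spectra with unbounded complexes, which we grade cohomologically. The Koszul sign rule is in force everywhere.

\subsection{Diagrams indexed by balls}
Let $\calD(M)$ be the poset of open subsets of $M$ that are diffeomorphic to a finite disjoint union of open balls. Let $F$ be a covariant functor from $\calD(M)$ to complexes that takes isotopy equivalences to quasi-isomorphisms. We write $\int_MF$ for its homotopy colimit. We use two standard facts.

\begin{itemize}
\item[(I)] The operation $\int_M$ is symmetric monoidal for the objectwise tensor product. This is because the localization of $\calD(M)$ at the isotopy equivalences is sifted \cite[Proposition 2.19, Corollary 3.22]{AF}; see also \cite[\S5.5.2]{Lu}.
\item[(II)] Let $Y(U)$ be $U^k$, or the space of ordered configurations of $k$ points in the part over $U$ of a disc bundle over $M$. Then $\int_MC_*(Y(-))\simeq C_*(Y(M))$. This follows from \cite[Theorem A.3.1]{Lu}, since the sets $U$ containing a given finite set form a cofiltered poset.
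\end{itemize}

For $U\in\calD(M)$, put $X(U)=\Ebar(U,V)$. This space is equivalent to the configuration space $\Conf(\pi_0U,V)$. For a finite set $S$, the algebra $G(S)=H^*(\Conf(S,V))$ is generated by classes $\omega_{ab}$ of degree $n-1$, for $a,b\in S$, subject to the relations \cite{Co}
$$\omega_{aa}=0,\quad \omega_{ab}^2=0,\quad\omega_{ba}=(-1)^n\omega_{ab},\quad \omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0.$$
Relabelling indices makes $G$ a functor on the category $\Fin$ of finite sets and all maps, and $H^*(X(U))=G(\pi_0U)$ naturally in $U$. Let $G_j$ be the part of $G$ in degree $j(n-1)$.

Let $\Omega(U)$ be the algebra of Sullivan forms on $X(U)$. Let $\Omega_j(U)$ be the subcomplex spanned by the forms of degree less than $j(n-1)$ and the closed forms of degree $j(n-1)$. Then $\Omega_i\cdot\Omega_j\subset\Omega_{i+j}$, and $\Omega_j/\Omega_{j-1}\simeq G_j(\pi_0-)$.

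\begin{prop}[after \cite{ALV}]\label{P:tower}
The tower $\{P_j(M,V)\}$ is equivalent to the linear dual of the sequence $\{\int_M\Omega_j\}$, naturally with respect to inclusions of open subsets.
\end{prop}

\begin{proof}
Let $T_k$ be the $k$-th approximation of embedding calculus, that is, the homotopy limit over the sets $U\in\calD(M)$ with at most $k$ components. For $\dim V'$ large, $\alpha$ is regularly homotopic to an embedding in $V\oplus V'$, and the embedding tower of $\HQ\wedge\Ebar(M,V\oplus V')_+$ converges \cite{WHom}. The connectivity of its $k$-th layer grows at least like $\frac k2\dim V'$ \cite[Corollary 10.7]{ALV}. So the map to $T_k$ induces an equivalence on $P_j$ for all large $k$. Moreover $P_j$ commutes with $T_k$ \cite[Lemma 8.6]{ALV}. This is the proof of \cite[Proposition 10.8]{ALV}, and it uses no hypothesis on the codimension of $\alpha$.

Letting $k$ tend to infinity, we see that $P_j(M,V)$ is the homotopy limit of the $P_j(U,V)$ over $\calD(M)$. By \cite[Corollary 10.4]{ALV}, $P_j(U,V)$ is naturally the Postnikov section of $\HQ\wedge X(U)_+$ in degrees $\le j(n-1)$. That section is dual to $\Omega_j(U)$.
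\end{proof}

\subsection{The ring}
Put
$$\calH_j=H^*\Big(\int_M\Omega_j\Big),\qquad \calE_j=H^*\Big(\int_MG_j(\pi_0-)\Big).$$
By (I), $\calH=\bigoplus_j\calH_j$ and $\calE=\bigoplus_j\calE_j$ are graded commutative algebras with an extra grading by the \emph{weight} $j$. We have $\calH_0=\calE_0=\Q$, and there is a homomorphism $\calH\to\calE$.

Let $s\in\calH_1$ be the class of the constant function $1$. Multiplication by $s$ is induced by the inclusions $\Omega_{j-1}\subset\Omega_j$. So there are long exact sequences
$$\cdots\longrightarrow\calH_{j-1}\stackrel{s}{\longrightarrow}\calH_j\longrightarrow\calE_j\longrightarrow\cdots.$$
By Proposition~\ref{P:tower}, \emph{the tower splits if and only if multiplication by $s$ is injective on $\calH$}.

\begin{definition}\label{D:mult}
A \emph{multiplicative splitting} of the tower is a section of $\calH\to\calE$ that is a homomorphism of bigraded algebras.
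\end{definition}

By the long exact sequences, such a section splits the tower and identifies $\calH$ with the polynomial algebra $\calE[s]$.

\subsection{The layers}
The following description is in the spirit of Arone and Turchin \cite{AT}.

\begin{lemma}\label{L:Fin}
For a functor $F$ from $\Fin$ to vector spaces, there is a natural equivalence
$$\int_MF(\pi_0-)\simeq F\otimes^{\mathbb L}_{\Fin}C_*(M^\bullet).$$
The dual of this complex is $\RHom_{\Fin}(F,C^*(M^\bullet))$.
\end{lemma}

\begin{proof}
For $U\in\calD(M)$, the functor $S\mapsto C_*(U^S)$ is naturally equivalent to the representable functor $S\mapsto\Q[(\pi_0U)^S]$. Hence $F\otimes^{\mathbb L}_{\Fin}C_*(U^\bullet)\simeq F(\pi_0U)$. Now apply $\int_M$ and use (II).
\end{proof}

For $F(S)=\Q[S^k]$ the lemma gives $C_*(M^k)$. So the map $\Q[S^2]\to G_1(S)$ that sends $(a,b)$ to $\omega_{ab}$ defines an element
$$\ell\in H^*(M\times M)\otimes\calE_1$$
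of total degree $n-1$. For a class $x$ that depends on two points, we write $x_{ij}$ for its pullback along the projection to the $i$-th and $j$-th points. We call $x$ \emph{symmetric} if $x_{21}=(-1)^nx_{12}$. The class $\ell$ is symmetric. The next two lemmas allow us to specialize it.

\begin{lemma}\label{L:linear}
For every symmetric $y\in H^{n-1}(M\times M)$ there is a linear functional $\calE_1\to\Q$ of degree zero that takes $\ell$ to $y$.
\end{lemma}

\begin{proof}
The functor $G_1(S)$ is obtained from $\Q[S^2]/\Q[S]$ by imposing the symmetry relation. By Lemma~\ref{L:Fin}, the dual of $\calE_1$ is the space of symmetric classes in $H^*(M\times M,\Delta)$, where $\Delta$ is the diagonal. A functional takes $\ell$ to the image of the corresponding class in $H^*(M\times M)$. Finally, $y$ vanishes on $\Delta$ because $n-1>m$.
\end{proof}

\begin{lemma}\label{L:point}
Let $\Lambda\subset H^*(M;\C)$ be a graded subspace with $\Lambda^2=0$. Suppose that there are maps of commutative dg algebras
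$$\C\oplus\Lambda\stackrel{\simeq}{\longleftarrow}\mathcal B\longrightarrow\Omega^*_{dR}(M;\C)$$
that induce the inclusion in cohomology. Let $D$ be a finite-dimensional supercommutative $\C$-algebra, and let $\rho\in\Lambda\otimes\Lambda\otimes D$ be symmetric, with the parity of $n-1$. Then the subalgebra of $\calE\otimes\C$ generated by the coefficients of $\ell$ has a homomorphism to $D$ that takes $\ell$ to $\rho$.
\end{lemma}

\begin{proof}
Since $\Lambda^2=0$, the rule $\omega_{ab}\mapsto\rho_{ab}$ respects the relations in $G(S)$. It defines algebra maps $G(S)\to(\C\oplus\Lambda)^{\otimes S}\otimes D$, natural in $S\in\Fin$. Consider the natural maps
$$(\C\oplus\Lambda)^{\otimes S}\stackrel{\simeq}{\longleftarrow}\mathcal B^{\otimes S}\longrightarrow\Omega^*_{dR}(M^S;\C).$$
Through them we get a class in the cohomology of $\RHom_{\Fin}(G_j,C^*(M^\bullet;\C))\otimes D$. By Lemma~\ref{L:Fin}, this is a linear map $\chi_j\colon\calE_j\to D$.

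Restrict this class along the map $\Q[S^{2j}]\to G_j(S)$ that multiplies $j$ generators. By Yoneda's lemma and (I), we find that
$$\chi_j(\ell_{12}\ell_{34}\cdots\ell_{2j-1,2j})=\rho_{12}\rho_{34}\cdots\rho_{2j-1,2j}$$
in $H^*(M^{2j})\otimes D$. So $\sum_j\chi_j$ is multiplicative on the subalgebra in question.
\end{proof}

\section{Formality and the normal bundle}\label{S:formality}

Let $E_W$ be the little discs operad of a Euclidean space $W$, with its operation of arity zero. Since $n\ge3$, the operad $E_V$ is rationally formal \cite{FW}. Its rationalization $E_V^\Q$ is therefore the Sullivan realization of a cofibrant resolution $\mathcal G\to H^*(E_V)$ of Hopf $\Lambda$-cooperads in the sense of \cite{Fr}. The augmentation of $H^*(E_V)$ gives a map $\Com\to E_V^\Q$, where $\Com$ is the terminal operad. We call a map of operads \emph{trivial} if it is the composite through $\Com$. All mapping spaces are derived.

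Put $d=q$ if $q$ is even and $d=2q-2$ if $q$ is odd. This is the degree of $\kappa(\nu)$.

\begin{thm}[Fresse--Turchin--Willwacher, \cite{FTW1}]\label{T:FTW}
For $n-m\ge2$, the space $\Map(E_m,E_n^\Q)$ is simply connected. For $i\le m$, its $i$-th homotopy group is $\Q$ if $i=d$ and is zero otherwise.
\end{thm}

Indeed, \cite[Corollary 3]{FTW1} gives the simple connectivity, and identifies $\pi_i$ with the homology of a hairy graph complex in degree $i-1$. The computations stated after that corollary describe this homology. Trees contribute one copy of $\Q$, to $\pi_d$. Graphs with one loop contribute only for $i=k(q-2)+m+1$ with $k\ge1$. Graphs with $g\ge2$ loops contribute only for $i\ge g(n-3)+2\ge2m$.

\subsection{The obstruction}
Let $\calY\to\Gr_m(V)$ be the fibration whose fiber over an $m$-plane $W$ is $\Map(E_W,E_V^\Q)$. It has a section $\iota$ given by the inclusions $W\subset V$, and a section $\iota_0$ given by the trivial maps.

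\begin{prop}\label{P:obstruction}
If $\kappa(\nu)=0$, then the pullbacks of $\iota$ and $\iota_0$ along the Gauss map $M\to\Gr_m(V)$ are homotopic as sections.
\end{prop}

\begin{proof}
If $d>m$, this follows at once from Theorem~\ref{T:FTW}. Suppose that $d\le m$. The fiber is then $(d-1)$-connected, so $\iota$ and $\iota_0$ have a primary difference class $o\in H^d(\Gr_m(V);\pi_d)$, with coefficients in a local system of rank one. By Theorem~\ref{T:FTW}, its pullback to $M$ is the only obstruction.

Passing to a double cover is injective on rational cohomology with local coefficients. So we may work on the simply connected Grassmannian $\tGr_m(V)$ of oriented planes. Let $\gamma$ be its tautological bundle. It suffices to show that $o$ is a multiple of $\kappa(\gamma^\perp)$.

Suppose that $q$ is even. In arity two, a point of $\calY$ over $W$ gives a map from the sphere $S(W)$ to the rationalization of $S(V)$. Pull back the generator of $H^{n-1}(S(V))$ and integrate over $S(W)$. This defines a class $\eta\in H^q(\calY)$ with $\iota_0^*\eta=0$. The class $\iota^*\eta$ is Poincar\'e dual to the locus of planes that contain a fixed vector, so it equals $\pm e(\gamma^\perp)$, which is nonzero. On the other hand, $\iota^*\eta-\iota_0^*\eta$ is the image of $o$ under the homomorphism $\pi_q\cong\Q\to\Q$ given by $\eta$. Hence $o$ is a multiple of $e(\gamma^\perp)$.

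Suppose that $q=2l+1$. Let $V_0\subset V$ have codimension two. Over $\tGr_m(V_0)$, the section $\iota$ factors through the single map $E_{V_0}\to E_V^\Q$. By Theorem~\ref{T:FTW}, that map is homotopic to the trivial one. So $o$ vanishes on $\tGr_m(V_0)$.

For odd $k$, consider the fibration
$$SO(m+k)/SO(m)\longrightarrow\tGr_m(\R^{m+k})\longrightarrow BSO(k).$$
Its fiber is $(m-1)$-connected. For even $m$, the $m$-th cohomology of the fiber is spanned by the restriction of $e(\gamma)$. Thus, in even degrees $\le m$, a basis for the cohomology of $\tGr_m(\R^{m+k})$ consists of the monomials in $p_1(\gamma^\perp),\dots,p_{(k-1)/2}(\gamma^\perp)$, together with $e(\gamma)$ if $m$ is even. Compare $k=q$ with $k=q-2$. In degree $4l$, the kernel of restriction to $\tGr_m(V_0)$ is spanned by $p_l(\gamma^\perp)$.
\end{proof}

\subsection{Formality of the diagram}
Let $N\to M$ be an open normal disc bundle, small enough that $\alpha$ extends to an immersion of $N$. This gives a framing $TN\cong N\times V$. Let $N_U$ be the part of $N$ over $U$. Restriction is a natural equivalence $\Ebar(N_U,V)\to\Ebar(U,V)$ for $U\in\calD(M)$. From now on we use $\Ebar(N_U,V)$ as our model of $X(U)$.

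\begin{thm}\label{T:formal}
If $\kappa(\nu)=0$, then the $\calD(M)$-diagrams of commutative dg algebras $\Omega(-)$ and $G(\pi_0-)$ are connected by a chain of quasi-isomorphisms.
\end{thm}

\begin{proof}
Let $\mathbb E_M$ be the $\infty$-operad of discs in $M$ \cite[\S5.4.5]{Lu}. A ball $B\subset M$ determines a color, and an inclusion $B_1\sqcup\dots\sqcup B_k\subset B$ determines an operation. Let $\mathcal P$ be an operad with $\mathcal P(0)$ and $\mathcal P(1)$ contractible. A map $f\colon\mathbb E_M\to\mathcal P$ defines a contravariant functor $X_f(U)=\mathcal P(\pi_0U)$ on $\calD(M)$, in which inclusions act by operadic composition. Homotopic maps define equivalent functors.

The operad $\mathbb E_M$ is the colimit of the family of operads $E_{T_xM}$, indexed by the space $M$ \cite[Proposition 2.2]{HKK}. Hence $\Map(\mathbb E_M,E_V^\Q)$ is the space of sections of the pullback of $\calY$ to $M$. Here it makes no difference whether maps from $E_{T_xM}$ are taken in one-colored operads or in $\infty$-operads, because $E_V^\Q(1)$ is contractible \cite[\S2.3]{HKK}.

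Model $E_V$ by the operad of framed $n$-balls and framed embeddings. The assignment $B\mapsto N_B$ defines a map $f\colon\mathbb E_M\to E_V$. The space $X_f(U)$ consists of embeddings $N_U\to V$ together with a homotopy from the derivative to the framing. Differentiating regular homotopies gives a natural equivalence $X(U)\to X_f(U)$. On $E_{T_xM}$, the map $f$ sends each little disc to its product with the normal disc. Scaling the normal directions identifies this, continuously in $x$, with the map induced by $T_xM\subset V$. So the composite of $f$ with $E_V\to E_V^\Q$ corresponds to the section $\iota$.

By Proposition~\ref{P:obstruction}, this composite is homotopic to the trivial map $f_0$. The map $E_V\to E_V^\Q$ is a rational equivalence in each arity. Hence $\Omega(-)$ is quasi-isomorphic to the diagram of forms on $X_{f_0}$.

The functor $X_{f_0}$ factors through $\pi_0\colon\calD(M)\to\Fin$. It is the realization of the functor $S\mapsto\mathcal G(S)$, on which maps of finite sets act by cocomposition followed by the augmentation. The adjunction unit and the resolution give quasi-isomorphisms
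$$A_{PL}(E_V^\Q(S))\longleftarrow\mathcal G(S)\longrightarrow G(S),$$
and these are natural in $S\in\Fin$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:splits}]
Truncating the quasi-isomorphisms of Theorem~\ref{T:formal} gives equivalences $\Omega_j\simeq\bigoplus_{i\le j}G_i(\pi_0-)$. They are compatible with the inclusions and the products. Apply $\int_M$ and Proposition~\ref{P:tower}. For an open subset $M'\subset M$, we restrict the same equivalences to $\calD(M')$, and this gives naturality.
\end{proof}

\section{Linking classes and the Arnold relation}\label{S:linking}

In this section $M$ is closed and oriented. We write $\langle x\rangle$ for evaluation on the fundamental class. We write $\Delta_!$ for the pushforward in cohomology along a diagonal $M\to M^k$. It is injective, since pushforward along a projection is a left inverse up to sign.

Put
$$\Ar(x)=x_{12}x_{23}+x_{23}x_{31}+x_{31}x_{12}.$$
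If $x$ and $y$ are symmetric and have the parity of $n-1$, then $x_{31}y_{12}=-y_{12}x_{13}$. It follows that
\begin{equation}\label{E:polar}
\begin{gathered}
\Ar(x+y)=\Ar(x)+\Ar(y)+B(y,x),\\ B(y,x)=\sum_{\text{cyclic}}y_{12}(x_{23}-x_{13}).
\end{gathered}
\end{equation}

Let $C_k$ be the space of ordered configurations of $k$ points in $N$. Blowing up the diagonal of $N\times N$ gives a manifold equivalent to $C_2$, with boundary $N\times S(V)$. Let $\delta$ denote restriction to this boundary followed by integration over $S(V)$. Since $N\simeq M$, the Gysin sequence of the diagonal of $N$ takes the form
\begin{equation}\label{E:Gysin}
\cdots\to H^i(M^2)\to H^i(C_2)\stackrel{\delta}{\to}H^{i-n+1}(M)\to H^{i+1}(M^2)\to\cdots.
\end{equation}
The last map is $a\mapsto\pm\Delta_!(e(\nu)a)$. Indeed, the diagonal of $N$ has normal bundle $\nu$ in $N\times_MN$.

\begin{lemma}\label{L:w}
There is a symmetric class $w\in H^*(C_2)\otimes\calH_1$ of total degree $n-1$ with the following properties.
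\begin{enumerate}
\item $\Ar(w)=0$ in $H^*(C_3)\otimes\calH_2$.
\item $\delta w=1\otimes s$.
\item The image of $w$ in $H^*(C_2)\otimes\calE_1$ is the pullback of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a covariant isotopy functor from $\calD(M)$ to spaces whose homotopy colimit $Y(M)$ has finite-dimensional homology. Suppose that we are given a space $Z$ and natural maps $Y(U)\to\Map(X(U),Z)$. Slant product with a class $\zeta\in H^{j(n-1)}(Z)$ gives a morphism
$$C_*(Y(-))[-j(n-1)]\longrightarrow\Omega(-)$$
in the derived category of diagrams. The source is concentrated in degrees $\le j(n-1)$, so this morphism lifts uniquely to $\Omega_j$. Applying $\int_M$, we obtain a class $[\zeta]\in H^*(Y(M))\otimes\calH_j$.

By the uniqueness of the lift and by (I), this construction is additive and multiplicative in $\zeta$. It is also natural in $Y$ and $Z$, and invariant under natural homotopies. If the pairing is independent of the point of $X(U)$, so that it is given by a map $g\colon Y(M)\to Z$, then $[\zeta]=g^*\zeta\otimes s^j$.

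Take $Y(U)$ and $Z$ to be the configuration spaces of $k$ points in $N_U$ and in $V$, with the pairing given by evaluation. By (II), $Y(M)\simeq C_k$. For $k=2$, put $w=[\omega_{12}]$. The symmetry of $w$ and property (1) follow from the relations in $G$.

For (2), take $Z=S(V)$ and extend the pairing to the blow-up. A point of $X(U)$ is an embedding $f$ together with a regular homotopy to the given immersion. On the boundary $N_U\times S(V)$, the pairing sends $(x,v)$ to the direction of $df_x(v)$. The regular homotopy deforms this naturally to $v$. So $w$ restricts to $s$ times the generator of $H^{n-1}(S(V))$.

For (3), take $k=2$ and compose with $\Omega_1\to G_1(\pi_0-)$. The target is concentrated in one degree, so the composite is determined by its effect on $H_0(Y(U))$. It sends a pair of points lying over the components $a$ and $b$ of $U$ to $\omega_{ab}$. When $a=b$, this holds because $X$ of a single ball is contractible. So the composite factors through $C_*(U\times U)$ by the map that defines $\ell$.
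\end{proof}

\begin{cor}\label{C:even}
If $q$ is even and $e(\nu)\ne0$, then $s=0$, and the tower does not split.
\end{cor}

\begin{proof}
By Lemma~\ref{L:w}(2) and the exactness of \eqref{E:Gysin}, we have $\Delta_!(e(\nu))\otimes s=0$. The map $\Delta_!$ is injective.
\end{proof}

Now let $q=2l+1$, and put $p=p_l(\nu)$.

\begin{thm}\label{T:equation}
There is a symmetric lift $r\in H^*(M^2)\otimes\calH_1$ of $\ell$ such that
$$\Ar(r)=s^2c\quad\text{in }H^*(M^3)\otimes\calH_2,\qquad\text{where } c=\pm\tfrac14\Delta_!(p).$$
\end{thm}

\begin{proof}
Let $t\in H^{2l}(S(\nu))$ be half the Euler class of the vertical tangent bundle of the sphere bundle $S(\nu)$. Its integral over the fiber is $1$, the antipodal map takes it to $-t$, and $t^2=p/4$.

Let $T\subset C_2$ be the submanifold of pairs $(v,v')$ that lie in the same fiber of $N$. Pull $t$ back to $T$ by taking the direction of $v-v'$. The normal bundle of $T$ has a Thom class $\theta$, pulled back from the diagonal of $M$. Put
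$$\phi=\theta\cdot t\in H^{n-1}(C_2).$$
The transposition multiplies $\theta$ by $(-1)^m$ and $t$ by $-1$, so $\phi$ is symmetric. The closure of $T$ meets each boundary sphere $S(V)$ in a fiber of $S(\nu)$. Hence $\delta\phi=1$ for a suitable choice of the sign of $\theta$.

As $e(\nu)=0$ rationally, \eqref{E:Gysin} breaks into short exact sequences. By Lemma~\ref{L:w}, we can write $w=r+s\phi$ for a unique $r\in H^*(M^2)\otimes\calH_1$, and $r$ is a symmetric lift of $\ell$.

The class $r_{23}-r_{13}$ vanishes on the diagonal $x_1=x_2$ of $M^3$. So $\phi_{12}(r_{23}-r_{13})=0$ by the projection formula, and $B(\phi,r)=0$. By \eqref{E:polar} and Lemma~\ref{L:w}(1),
$$\Ar(r)=-s^2\Ar(\phi)\qquad\text{in }H^*(C_3)\otimes\calH_2.$$
The product $\theta_{12}\theta_{23}$ is a Thom class for the small diagonal of $M^3$. It is invariant under cyclic permutations, since they have odd order. Thus $\Ar(\phi)=\theta_{12}\theta_{23}\Ar(t)$.

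Embed $M\times S(\nu)\times S(\nu)$ in $C_3$ by placing the three points in $N$ at radii $0$, $\frac13$ and $\frac23$. Over the small diagonal we then have $t_{12}=-t_2$, $t_{23}=-t_3$ and $t_{31}=t_3$, where $t_i$ is pulled back from the $i$-th factor. Therefore
$$\Ar(t)=t_2t_3-t_3^2-t_3t_2=-p/4.$$
So $\Ar(\phi)$ restricts to the pullback of $\mp\frac14\Delta_!(p)$. The theorem follows, because $H^*(M^3)$ injects into $H^*(M\times S(\nu)\times S(\nu))$.
\end{proof}

\begin{cor}\label{C:mult}
If $q$ is odd and the tower has a multiplicative splitting, then $p=0$.
\end{cor}

\begin{proof}
Identify $\calH$ with $\calE[s]$. Then $r=\ell+sy$ for some symmetric $y\in H^{n-1}(M^2)$. Comparing coefficients of $s$ and $s^2$ in Theorem~\ref{T:equation} gives $B(y,\ell)=0$ and $\Ar(y)=c$. Apply the functional of Lemma~\ref{L:linear} to the first equation. We get $0=B(y,y)=2\Ar(y)$. Hence $c=0$, and so $p=0$.
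\end{proof}

\section{Non-splitting of the orthogonal tower}\label{S:nonsplit}

Corollaries~\ref{C:even} and~\ref{C:mult} prove all of Theorem~\ref{T:converse} except for the following case.

\begin{thm}\label{T:balanced}
Let $M$ be balanced, let $q=2l+1$, and suppose that $p=p_l(\nu)\ne0$. Then $s$ is a zero divisor in $\calH$.
\end{thm}

The proof takes up the rest of this section. Note that $m\ge4l\ge4$, and that $m$ and $n$ have opposite parity. We extend scalars to $\C$. Put $A=H^*(M;\C)$, let $\bar A$ be its ideal of elements of positive degree, and let $\mu\in A^m$ satisfy $\langle\mu\rangle=1$.

We first pass to $\bar A$. Let $\bar r$ and $\bar c$ be the images of $r$ and $c$ under the tensor powers of the projection $A\to\bar A$. The difference $r'=r-\bar r$ has the form $z_1+(-1)^nz_2$, with $z\in A\otimes\calH_1$. So $r'_{23}-r'_{13}=z_2-z_1$. It follows that every term of $B(\bar r,r')$ and of $\Ar(r')$ has the unit of $A$ in one of its three slots. Projecting the equation of Theorem~\ref{T:equation} therefore gives
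\begin{equation}\label{E:reduced}
\Ar(\bar r)=s^2\bar c.
\end{equation}

\subsection{A solution with $s=0$}
Let $\Lambda\subset A$ be the sum of the $A^i$ with $i>m/2$ and, if $m$ is even, of a Lagrangian subspace of $A^{m/2}$. Such a subspace exists over $\C$, because the middle Betti number of a balanced manifold is even. Then $\Lambda$ is an ideal and $\Lambda^2=0$. Choose graded decompositions
$$\Lambda=\Lambda_0\oplus\C\mu,\qquad \bar A=\Lambda_0\oplus Q,\qquad Q=P\oplus\C\mu,$$
where $\Lambda_0$ and $P$ lie in degrees less than $m$. The Poincar\'e pairing between $P$ and $\Lambda_0$ is perfect.

The subspace $\Lambda$ satisfies the hypothesis of Lemma~\ref{L:point}. To see this, let $L$ be a complement to the closed forms in $\Omega_{dR}^{m-1}$. Let $\mathcal B$ be spanned by $1$, by closed forms representing a basis of $\Lambda_0$, by $L$, and by $\Omega_{dR}^m$. A product of two elements of $\mathcal B$ of positive degree vanishes unless both have degree $m/2$, and in that case it is an exact $m$-form. So $\mathcal B$ is a subalgebra, $L\oplus dL$ is an acyclic ideal, and the quotient is $\C\oplus\Lambda$.

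There is a \emph{nondegenerate} symmetric tensor $\rho\in\Lambda_0\otimes\Lambda_0$ with the parity of $n-1$. This is the main use of the balance condition.
\begin{itemize}
\item If $m$ is even, the even part of $\Lambda_0$ has dimension $\frac12(\sum b_{2i}-2)$, which is even. Take the sum of the tensors $x\otimes y-y\otimes x$ over a basis of the even part arranged in pairs, and of the tensors $z\otimes z$ over a basis of the odd part.
\item If $m$ is odd, the even and odd parts of $\Lambda_0$ have the same dimension. Match their bases, and take the sum of the tensors $x\otimes z+z\otimes x$.
\end{itemize}
The tensor $\rho$ need not be homogeneous for the integer grading.

We now deform $\rho$ to first order. If $m=4l$, put $u=0$. Otherwise choose $u\in A^{m-4l}$ with $\langle pu\rangle\ne0$. Let $D=\C[\epsilon]/(\epsilon^2)$, where $\epsilon$ has the parity of $m$. Then $v=1+\epsilon u$ is even, and
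\begin{equation}\label{E:v}
\langle v\rangle=0,\qquad\langle pv^3\rangle=\langle p\rangle\pm3\epsilon\langle pu\rangle\ne0.
\end{equation}
Let $K_\epsilon\subset\Lambda\otimes D$ be the kernel of $x\mapsto\langle vx\rangle$. It is the graph of an even map $\Lambda_0\otimes D\to\mu D$ that is divisible by $\epsilon$. Transporting $\rho$ to this graph gives a symmetric tensor $\rho_\epsilon\in K_\epsilon\otimes_DK_\epsilon$.

Let $\mathcal O\subset\calH\otimes\C$ be the subalgebra generated by $s$ and the coefficients of $r$. The map $\calH\to\calE$ kills $s$ and takes $r$ to $\ell$. So Lemma~\ref{L:point} gives a homomorphism
$$\chi\colon\mathcal O\to D,\qquad\chi(s)=0,\qquad\chi(r)=\chi(\bar r)=\rho_\epsilon.$$
Let $R$ be the localization of $\mathcal O$ at the even elements whose image in $D$ is a unit. It is a local supercommutative ring, with maximal ideal $\mm$ and residue field $\C$. The map $\chi$ extends to $R$, and $\bar r\equiv\rho$ modulo $\mm$.

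\subsection{The equation near this solution}
View $\bar r$ as a block matrix over $R$ for the decomposition $\bar A=\Lambda_0\oplus Q$. Its $\Lambda_0\otimes\Lambda_0$ block is invertible, so we can complete the square. This gives a unique even map $\Lambda_0\otimes R\to Q\otimes R$, with graph $K$, such that
$$\bar r=a+b,\qquad a\in K\otimes_RK,\qquad b\in Q\otimes Q\otimes R.$$
Both $a$ and $b$ are symmetric. Modulo $\mm$ we have $K\equiv\Lambda_0$, $a\equiv\rho$ and $b\equiv0$. By uniqueness, $\chi$ carries $K$ to $K_\epsilon$.

Let $J\subset\mm$ be the ideal generated by the coefficients of $b$. Let $\pi$ be the projection of $\bar A\otimes R$ onto $Q\otimes R$ along $K$, and let $\pi_0$ be the projection of $\bar A$ onto $Q$ along $\Lambda_0$.

\begin{lemma}\label{L:Nakayama}
We have $J\subset s^2R$.
\end{lemma}

\begin{proof}
Expand \eqref{E:reduced} by means of \eqref{E:polar}, and apply $\pi\otimes\pi\otimes1$. A product is killed if its first or second slot is occupied by $a$ alone. This disposes of $\Ar(a)$ and of two of the three summands of $B(b,a)$. The coefficients of $\Ar(b)$ lie in $J^2$. Hence the coefficients of
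$$(\pi\otimes\pi\otimes1)\big(b_{12}(a_{23}-a_{13})\big)$$
lie in $J^2+s^2R$. Modulo $\mm J$ we may replace $a$ by $\rho$ and $\pi$ by $\pi_0$. So the coefficients of $\Phi(b)$ lie in $\mm J+s^2R$, where $\Phi$ is the $\C$-linear map defined on symmetric tensors $y\in Q\otimes Q$ by
$$\Phi(y)=(\pi_0\otimes\pi_0\otimes1)\big(y_{12}(\rho_{23}-\rho_{13})\big).$$

We claim that $\Phi$ is injective. Suppose that $\Phi(y)=0$. Since $\rho$ is nondegenerate,
\begin{equation}\label{E:commute}
(\pi_0\otimes\pi_0)\big(y_{12}(\lambda_2-\lambda_1)\big)=0\qquad\text{for all }\lambda\in\Lambda_0.
\end{equation}
Since $\Lambda$ is an ideal, $\pi_0(x\lambda)=\langle x\lambda\rangle\mu$ for all $x\in\bar A$. The component of \eqref{E:commute} in $P\otimes\mu$ is thus the contraction of $\lambda$ with the $P\otimes P$ block of $y$. So this block is zero.

The transposition multiplies $\mu\otimes\mu$ by $(-1)^m=-(-1)^n$, so this tensor does not occur in $y$. Therefore $y=x_1\mu_2+(-1)^nx_2\mu_1$ for some $x\in P$. For homogeneous $\lambda$ we get $y_{12}\lambda_2\equiv\pm\langle x\lambda\rangle\mu\otimes\mu$ after projection. Applying the transposition shows that the projection of $y_{12}\lambda_1$ is $(-1)^{n+m}=-1$ times the same element. So \eqref{E:commute} says that $2\langle x\lambda\rangle=0$ for all $\lambda\in\Lambda_0$. Hence $x=0$, which proves the claim.

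Applying a left inverse of $\Phi$ gives $J\subset\mm J+s^2R$. The ideal $J$ is finitely generated, so Nakayama's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:balanced}]
Apply $\pi^{\otimes3}$ to \eqref{E:reduced}. Every product that involves $a$ has a slot occupied by $a$ alone, and is killed. So
$$s^2\pi^{\otimes3}(\bar c)=\pi^{\otimes3}\Ar(b).$$
By Lemma~\ref{L:Nakayama}, the coefficients of the right side lie in $s^4R$.

Suppose that $s$ is not a zero divisor in $\calH$. Then it is not a zero divisor in $\mathcal O$, or in the localization $R$. So the coefficients of $\pi^{\otimes3}(\bar c)$ lie in $s^2R$, and $\chi$ kills them. In other words, $\bar c$ vanishes in the third tensor power over $D$ of $(\bar A\otimes D)/K_\epsilon$.

The functional $x\mapsto\langle vx\rangle$ vanishes on $K_\epsilon$, so its third tensor power vanishes on $\bar c$. By \eqref{E:v} the functional also vanishes on $1\in A$, so its third tensor power takes the same value on $c$ as on $\bar c$. Therefore
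$$0=\langle c\,v_1v_2v_3\rangle=\pm\tfrac14\langle pv^3\rangle.$$
This contradicts \eqref{E:v}.
\end{proof}

\section{The optimal range}\label{S:range}

It remains to find balanced submanifolds whose top normal Pontryagin class is nonzero. Let $q=2l+1$ with $l\ge1$.

\begin{lemma}\label{L:exist}
For every $m\ge4l$ there is a closed, connected, oriented $m$-manifold embedded in $\R^{m+q}$ with $p_l(\nu)\ne0$.
\end{lemma}

\begin{proof}
We first recall why the Thom space $MSO(q)$ is rationally a wedge of spheres. Choose Sullivan forms representing the polynomial generators $p_1,\dots,p_l$ of $H^*(BSO(q))$, and a relative form $U$ representing the Thom class. Since $q$ is odd, $U^2=0$ as a form. So $\Q\oplus U\cdot\Q[p_1,\dots,p_l]$, with zero differential and trivial products, is a model for $MSO(q)$.

The rational Hurewicz map of $MSO(q)$ is therefore surjective in positive degrees. Choose a map $S^{4l+q}\to MSO(q)$ on which the class $Up_l$ evaluates nontrivially. The Pontryagin--Thom construction gives a closed oriented $4l$-manifold in $\R^{4l+q}$ on which $p_l(\nu)$ evaluates nontrivially. Let $M_0$ be a component with the same property. This settles the case $m=4l$.

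If $k=m-4l>0$, use the embedding
$$M_0\times S^k\subset\R^{4l+q}\times S^k\subset\R^{m+q}.$$
The second inclusion is open, so the normal bundle is pulled back from $M_0$.
\end{proof}

\begin{lemma}\label{L:balance}
Let $M\subset\R^{m+q}$ be closed, connected and oriented, with $p_l(\nu)\ne0$. Then some connected sum of $M\#M$ with products of two spheres is balanced, and embeds in $\R^{m+q}$ with $p_l(\nu)\ne0$.
\end{lemma}

\begin{proof}
Products of two spheres embed in codimension one. In codimension at least two, we can form oriented connected sums by joining submanifolds with tubes. The class $p_l(\nu)$ stays nonzero. If $4l<m$, it is detected on a punctured copy of $M$. If $4l=m$, the corresponding Pontryagin number is additive, and it vanishes on products of spheres.

Recall that $m\ge4$. If $m$ is even, then $\sum b_{2i}$ is even for $M\#M$, and a summand $S^2\times S^{m-2}$ increases it by $2$. If $m$ is odd, then the summands $S^1\times S^{m-1}$ and $S^2\times S^{m-2}$ change $\sum_{0<i<m/2}(-1)^ib_i$ by $-1$ and $+1$ respectively.
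\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:range}]
The normal Euler class of a closed orientable submanifold of a Euclidean space is zero. So Theorem~\ref{T:splits} applies whenever $n-m$ is even.

Let $n-m=2l+1$. The inequality $2n\ge3m+3$ is equivalent to $4l>m$. If it holds, then $p_l(\nu)=0$ for dimensional reasons, and Theorem~\ref{T:splits} applies again. If it fails, then Lemmas~\ref{L:exist} and~\ref{L:balance} give a balanced submanifold of $\R^n$ with $p_l(\nu)\ne0$. By Theorem~\ref{T:balanced}, its tower does not split.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:hyperplane}]
If $M$ is embedded in a hyperplane of $V$, then $\nu=\nu'\oplus\R$, where $\nu'$ is the normal bundle in the hyperplane. For even $q$ we have $e(\nu)=0$. For $q=2l+1$ we have $p_l(\nu)=e(\nu')^2=0$. In both cases the tower splits by Theorem~\ref{T:splits}. The counterexamples of Theorem~\ref{T:range} show that the conclusion fails for $W=V$.
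\end{proof}

\end{document}
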